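\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\poly}{poly}
\newcommand{\mie}{\textsc{MinInfEdge}}
\newcommand{\minode}{\textsc{MinInfNode}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\infe}{\mathit{inf}}
\newcommand{\QP}{\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})}

\begin{document}

\title{Epidemic Control on Arbitrary Networks:\\ Residual Path Counts and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \mie{} problem we delete edges of total cost at most $B$ from a contact network, so as to minimize the expected size of an SIR outbreak. Babay, Dinitz, Srinivasan, Tsepenekas and Vullikanti gave an $(O(\log n),1+\epsilon)$ bicriteria approximation for networks in which the expected number of transmission paths is polynomial \emph{before} any intervention. We obtain the same guarantee whenever this number is polynomial \emph{after} some affordable intervention, which need not be known. If that intervention leaves $\Gamma_0$ paths, we exceed the budget by a factor $O(\log (n\Gamma_0))$. The same algorithm improves the bound for general graphs from $(O(n^{2/3}),O(n^{2/3}))$ to $(O(\sqrt n),O(\sqrt n))$. We then show that some hypothesis is unavoidable: unless NP has randomized quasi-polynomial algorithms, there is no $(2^{\log^{1-\epsilon}n},n^{1-\epsilon})$-approximation, even for unit costs and $p=1/2$. If the Unique Games Conjecture also holds, the exponent of our logarithmic factor is optimal. The algorithm and the general hardness result extend to vaccination.
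\end{abstract}

\section{Introduction}\label{sec:intro}

Social distancing and vaccination are commonly modeled as the deletion of edges and of vertices from a contact network on which a disease spreads at random. Deciding what to delete under a budget gives the problems \mie{} and \minode{}. For deterministic transmission, \mie{} has constant-factor bicriteria approximations \cite{HKPS}. Much less is known when transmission is random.

The strongest guarantee we know of for arbitrary transmission probabilities is due to Babay et al.\ \cite{BDSTV}. Let $\Gamma$ be the expected number of simple paths in the random graph of successful transmissions. Their main theorem shows that if $\Gamma\le\poly(n)$, then one can come within a factor $1+\epsilon$ of the optimal number of infections while spending $O(\log n)$ times the budget. The hypothesis is restrictive, because it roughly says that the epidemic is under control before anything is done. For instance, $\Gamma$ is exponential on the complete graph with $p=2/n$. For general graphs they lose a factor $O(n^{2/3})$ in both the budget and the number of infections.

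In this paper we move the hypothesis from the input network to the network left by a good intervention. We also prove that it cannot be dropped.

\subsection{Formal Problem Definition}

An instance of \mie{} consists of a simple undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, a source $s$, probabilities $p_e$, costs $c_e\ge0$ and a budget $B$. The random subgraph $G(\vec p)$ keeps each edge $e$ independently with probability $p_e$. Kept edges are called \emph{open}. For a subgraph $H$, let $\infe(H)$ be the size of the component of $s$ in $H$. The expected number of infections after deleting $F\subseteq E$ is
\[
f(F)=\E\big[\infe(G(\vec p)\setminus F)\big]\in[1,n],
\]
and $OPT$ is the minimum of $f(F)$ subject to $c(F)=\sum_{e\in F}c_e\le B$. In \minode{} one deletes at most $B$ vertices other than $s$ instead.

\paragraph{$(\alpha,\beta)$-approximation.} This is a set $F$ with $c(F)\le\alpha B$ and $f(F)\le\beta\cdot OPT$. Algorithms may be randomized, and our lower bounds apply to any algorithm that succeeds with probability $2/3$.

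\paragraph{Residual paths.} Paths are simple and may consist of one vertex, and $\log$ is the natural logarithm. Let $\Gamma(F)$ be the expected number of paths starting at $s$ in $G(\vec p)\setminus F$, so that $\Gamma(F)\le\Gamma(\emptyset)\le\Gamma$. Call a graph \emph{$\lambda$-tame} if at most $\exp(\lambda)$ paths start at $s$, or if no path starting at $s$ has more than $\lambda$ edges. Put
\[
q_\lambda(F)=\Pr\big[G(\vec p)\setminus F\text{ is not $\lambda$-tame}\big].
\]

\subsection{Contributions and Outline}

Our main theorem, proved in Section~\ref{sec:alg}, holds for every instance.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an instance of \mie{}, $\epsilon\in(0,1/2]$ and $\lambda\ge1$, runs in time polynomial in the input size and $1/\epsilon$, and returns a set $F_0$ such that:
\begin{itemize}
\item $c(F_0)\le O\Big(\dfrac{\lambda+\log(n/\epsilon)}{\epsilon}\Big)\cdot B$ always;
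\item $\displaystyle f(F_0)\le(1+\epsilon)\min_{F:\,c(F)\le B}\big(f(F)+n\,q_\lambda(F)\big)$ with probability at least $1-\epsilon/n^2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
For every fixed $\epsilon>0$, the following can be found in polynomial time with high probability.
\begin{enumerate}
\item[(a)] An $(O(\log(n\Gamma_0)),1+\epsilon)$-approximation, given a number $\Gamma_0$ such that some unknown set $F'$ with $c(F')\le B$ has $\Gamma(F')\le\Gamma_0$.
\item[(b)] An $(O(\log n),1+\epsilon)$-approximation, if deleting some unknown set of cost at most $B$ brings the spectral radius of the matrix $(p_{uv})_{u,v\ne s}$ down to at most $1$.
\item[(c)] An $(O(\alpha),O(n/\alpha))$-approximation on every instance, for any $\alpha\in[\log n,n]$. In particular, there is an $(O(\sqrt n),O(\sqrt n))$-approximation.
\end{enumerate}
\end{corollary}

The case $F'=\emptyset$ of (a) recovers the guarantee of the main theorem of \cite{BDSTV}. Parts (a) and (b) allow the uncontrolled epidemic to be arbitrarily supercritical, and they compare with the unrestricted optimum. Part (c) improves the general bound of \cite{BDSTV}; this part could also be obtained by a sharper analysis of their threshold rounding.

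One would most like an $(O(\log n),O(1))$-approximation with no hypothesis at all. Section~\ref{sec:hard} rules this out by a wide margin.

\begin{theorem}\label{thm:hard}
Fix $\epsilon\in(0,1)$. Even if $c_e=1$ and $p_e=1/2$ for all $e$, \mie{} has no polynomial-time $(\alpha,n^{1-\epsilon})$-approximation
\begin{enumerate}
\item[(a)] for any constant $\alpha$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$;
\item[(b)] for $\alpha=2^{(\log n)^{1-\epsilon}}$, unless $\mathrm{NP}\subseteq\QP$;
\item[(c)] for $\alpha=n^{c/\log\log n}$, where $c>0$ depends only on $\epsilon$, unless 3SAT on $\nu$ variables can be solved in randomized time $2^{o(\nu)}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:count} shows that neither term in the factor $\lambda+\log n$ of Theorem~\ref{thm:main} can be replaced by a smaller power. The first part below applies even under the hypothesis of \cite{BDSTV}.

\begin{theorem}\label{thm:tight}
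Assume the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\QP$. Fix $\epsilon\in(0,1)$ and $C\ge1$. Even for unit costs and $p=1/2$, no polynomial-time algorithm finds
\begin{enumerate}
\item[(a)] a $((\log n)^{1-\epsilon},(\log n)^C)$-approximation on all instances with $\Gamma\le n^7$; or
\item[(b)] a $(\lambda^{1-\epsilon}(\log n)^C,(\log n)^C)$-approximation, given $\lambda$ and an instance with $q_\lambda(\emptyset)\le n^{-2}$.
\end{enumerate}
\end{theorem}

A proof of the Unique Games Conjecture \cite{Khot} was recently announced \cite{OAI}. We keep it as a stated assumption, and only Theorem~\ref{thm:tight} uses it. Section~\ref{sec:lp} shows, with no complexity assumption, that the linear program of \cite{BDSTV} has a polynomial integrality gap in both criteria at once. Appendix~\ref{sec:node} extends Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:hard} to \minode{}.

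\subsection{Further Related Work}

The sampled linear program for epidemic control appears in \cite{SAPVV}, and \cite{Sam22} solves it at scale by multiplicative weights. Imperfect vaccines are studied in \cite{Leaky}. Under the name \emph{influence minimization}, the vertex problem is known to be APX-hard when the budget may not be exceeded \cite{Xie}, and there are algorithms with data-dependent guarantees \cite{Chen}. We know of no earlier bicriteria lower bound for either problem.

Our algorithm uses the independent rounding and the union bound over paths from \cite{BDSTV}. Deriving a new constraint from a failed rounding is the round-or-cut method \cite{CFLP,BBMRY}, which we drive by online gradient ascent \cite{Zink}. What is new is the choice of constraints, which makes the union bound range only over paths that survive the unknown benchmark solution.

Our reduction starts from hardness results of H{\aa}stad \cite{Has} and Svensson \cite{Sve}. Its layered graph with bypass edges is modeled on the length-bounded cut instances of Baier et al.\ \cite{Baier} and Lee \cite{Lee}. Amplifying connection probabilities by composing two-terminal networks goes back to Moore and Shannon \cite{MS}, and amplifying hardness by self-composition is familiar from the longest path problem \cite{KMR}.

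\section{A Residual-Path Framework for Arbitrary Networks}\label{sec:alg}

We may assume that $\lambda\le n$, since every graph is $n$-tame. Let
\[
\cX=\Big\{x\in[0,1]^E:\ \sum_e c_ex_e\le B,\quad x_e=0\text{ whenever }c_e>B\Big\},
\]
and write $x(P)=\sum_{e\in P}x_e$. Set
\[
K=\Big\lceil\frac{\lambda+\log(n^2/\epsilon)}{\epsilon}\Big\rceil,\qquad T=\Big\lceil\frac{mn^3}{\epsilon^2}\Big\rceil,\qquad \xi=\frac{\epsilon}{n^3}.
\]
One \emph{run} of the algorithm starts from $x^1=0$ and performs the following steps for $t=1,\dots,T$.
\begin{enumerate}
\item Put each edge $e$ into $F_t$ independently with probability $\min\{1,Kx^t_e\}$. Independently of this, sample $H_t$ from $G(\vec p)$.
\item Let $C_t$ be the vertex set of the component of $s$ in $H_t\setminus F_t$, and take a spanning tree of this component. For $v\in C_t$, let $P_v$ be the tree path from $s$ to $v$, and let $Q_v$ be the longest prefix of $P_v$ with $x^t(Q_v)\le\epsilon$.
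\item Let $d^t_e=|\{v\in C_t:e\in Q_v\}|$, and let $x^{t+1}$ be the Euclidean projection of $x^t+\xi d^t$ onto $\cX$.
\item Record the candidate $\hat F_t$, which is $F_t$ if $c(F_t)\le 6KB$ and $\emptyset$ otherwise.
\end{enumerate}
We perform several runs, estimate $f$ on all candidates by sampling, and return the best one.

A run takes polynomial time. Indeed, the projection of $z$ is obtained by clipping each $z_e-\nu c_e$ to its allowed range, for the least $\nu\ge0$ that satisfies the budget. This can be computed exactly, and each iteration adds polynomially many bits to a common denominator of the coordinates.

For the analysis, fix a set $F^*$ with $c(F^*)\le B$, and let $x^*\in\cX$ be its indicator vector. Call a path $P$ from $s$ in $H_t$ \emph{critical} if $x^t(P)>\epsilon$ and no edge of $P$, except possibly the last one, lies in $F^*$. Iteration $t$ is \emph{bad} if some critical path is disjoint from $F_t$.

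\begin{lemma}\label{lem:bad}
Iteration $t$ is bad with probability at most $q_\lambda(F^*)+\epsilon/n$.
\end{lemma}

\begin{proof}
Condition on $x^t$ and $H_t$, and suppose that $H_t\setminus F^*$ is $\lambda$-tame. Every critical path is a path from $s$ in $H_t\setminus F^*$ followed by one more edge.

If $H_t\setminus F^*$ has at most $\exp(\lambda)$ paths from $s$, then there are at most $n\exp(\lambda)$ critical paths. Each avoids $F_t$ with probability at most $\exp(-Kx^t(P))\le\exp(-K\epsilon)$. A union bound gives $n\exp(\lambda-K\epsilon)\le\epsilon/n$.

Otherwise every critical path has at most $\lambda+1$ edges. It then has an edge with $x^t_e>\epsilon/(\lambda+1)\ge1/K$, and such an edge always belongs to $F_t$.
\end{proof}

\begin{lemma}\label{lem:step}
In every iteration,
\[
(1-\epsilon)|C_t|\le\infe(H_t\setminus F^*)+\langle d^t,x^*-x^t\rangle+n\cdot\mathbf 1[t\text{ is bad}].
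\]
\end{lemma}

\begin{proof}
We have $\langle d^t,x^t\rangle=\sum_{v\in C_t}x^t(Q_v)\le\epsilon|C_t|$. It therefore suffices to show that $|C_t|\le\infe(H_t\setminus F^*)+\langle d^t,x^*\rangle$ when the iteration is not bad.

At most $\sum_vx^*(Q_v)=\langle d^t,x^*\rangle$ vertices $v\in C_t$ have $Q_v\cap F^*\neq\emptyset$. Let $v$ be any other vertex of $C_t$. If $Q_v\ne P_v$, then $Q_v$ together with the next edge of $P_v$ is a critical path disjoint from $F_t$, a contradiction. Hence $Q_v=P_v$, and $v$ is reachable from $s$ in $H_t\setminus F^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every candidate costs at most $6KB$, which gives the first claim. For the second, let $F^*$ attain the minimum in the theorem and put $\Phi=f(F^*)+nq_\lambda(F^*)\ge1$.

The vector $d^t$ is supported on a tree and its entries are at most $n$, so $\|d^t\|^2\le n^3$. Since $\|x^*-x^1\|^2\le m$, Lemma~\ref{lem:ogd} gives, for every outcome of the run,
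\[
\frac1T\sum_{t=1}^T\langle d^t,x^*-x^t\rangle\le\frac{m}{2\xi T}+\frac{\xi n^3}{2}\le\epsilon .
\]
As $H_t$ is independent of $F_t$, we have $\E|C_t|=\E f(F_t)$. Averaging Lemma~\ref{lem:step} over $t$ and using Lemma~\ref{lem:bad}, we obtain
\[
\frac1T\sum_t\E f(F_t)\le\frac{\Phi+2\epsilon}{1-\epsilon}\le(1+6\epsilon)\Phi .
\]
If $B=0$, then $c(F_t)=0$. Otherwise, given $x^t$, the ratio $c(F_t)/B$ is a sum of independent variables in $[0,1]$ with total mean at most $K$. By Lemma~\ref{lem:chernoff}, $\hat F_t\ne F_t$ with probability at most $2^{-6K}\le\epsilon/n$. In either case
\[
\E\big[\min_tf(\hat F_t)\big]\le(1+7\epsilon)\Phi .
\]

By Markov's inequality, with probability at least $\epsilon/2$ a run contains a candidate of value at most $(1+\epsilon)(1+7\epsilon)\Phi$. Among $J=\lceil(2/\epsilon)\log(2n^2/\epsilon)\rceil$ independent runs, one contains such a candidate except with probability $\epsilon/(2n^2)$.

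Outbreak sizes lie in $[1,n]$. By Lemma~\ref{lem:chernoff}, $\lceil3n\epsilon^{-2}\log(4JTn^2/\epsilon)\rceil$ fresh samples therefore estimate the values of all $JT$ candidates within a factor $1\pm\epsilon$, except with probability $\epsilon/(2n^2)$. The candidate with the smallest estimate then has value $(1+O(\epsilon))\Phi$. Dividing $\epsilon$ by a constant completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $F^*$ be an optimal solution.

(a) Apply Theorem~\ref{thm:main} with budget $2B$ and $\lambda=\log(n\Gamma_0/\epsilon)$. The set $F=F^*\cup F'$ is feasible for this budget and has $f(F)\le OPT$. By Markov's inequality, $nq_\lambda(F)\le n\Gamma(F')\exp(-\lambda)\le\epsilon\le\epsilon\cdot OPT$. Now rescale $\epsilon$.

(b) Let $F'$ be the set in question and $M$ the resulting symmetric matrix. Then $\Gamma(F')\le1+\sum_{h=0}^{n-2}\mathbf 1^{\mathsf T}M^h\mathbf 1\le n^2$, so (a) applies.

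(c) Take $\lambda=\alpha$ and $\epsilon=1/2$. A graph that is not $\alpha$-tame has more than $\alpha$ infected vertices. Hence $q_\alpha(F^*)\le OPT/\alpha$.
\end{proof}

If $G$ is itself random, as in the Chung--Lu model, we apply Theorem~\ref{thm:main} to each outcome and take expectations. The guarantee of (a) then holds in expectation, provided $\Gamma(F')\le\Gamma_0$ holds on average over $G$.

\section{A Negative Result for General Networks}\label{sec:hard}

We construct a two-terminal network that has a constant hardness gap, and substitute it into itself $\ell$ times. The point to watch is that the error probability must not grow from one level to the next.

For constants $k,a,a'$, let $\textsc{Gap}(k,a,a')$ be the problem of distinguishing the following cases for a digraph $D$ on $N$ vertices.
\begin{itemize}
\item \textsc{Yes}: some set of at most $aN$ vertices meets every directed walk on $k$ vertices.
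\item \textsc{No}: every set that meets all directed cycles has at least $a'N$ vertices.
\end{itemize}

\begin{theorem}[\cite{Has,Sve}]\label{thm:base}
(i) $\textsc{Gap}(2,0.76,0.87)$ is NP-hard. (ii) Under the Unique Games Conjecture, $\textsc{Gap}(k,2/k,3/4)$ is NP-hard for every $k\ge4$.
\end{theorem}

For (i), H{\aa}stad shows for every $\zeta>0$ that it is NP-hard to tell whether the minimum vertex cover of a graph is at most $(3/4+\zeta)N$ or at least $(7/8-\zeta)N$. We replace each edge by two opposite arcs.

For (ii), we use \cite[Theorem 1.1]{Sve} with error parameter $\zeta=1/k$; see also \cite{GL}. In its soundness case, every feedback vertex set has at least $(1-\zeta)N$ vertices. In its completeness case, there are disjoint sets $V_1,\dots,V_k$ of size at least $(1-\zeta)N/k$ each, and Svensson's completeness proof (Section~4.1 of the arXiv version) shows that every arc among them goes from some $V_i$ to $V_{i+1 \bmod k}$. We delete all vertices outside $V_1\cup\dots\cup V_{k-1}$.

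\subsection{A Composable Network}

Fix an integer $b>2k/a'$ and a constant $\eta\in(0,1)$, and put
\[
g=\frac{(1-\eta)(ba'-2k)}{ba}.
\]
In case (i) we take $b=100$ and $\eta=1/100$, which gives $g>1.08$. In case (ii) we take $b=4k$ and $\eta=1/2$, which gives $g=k/16$. Hidden constants may depend on these choices.

Let $Z=2N+2$, let $\rho$ be the largest power of $1/2$ with
\begin{equation}\label{eq:rho}
\rho\le\frac{\eta}{4(8Z)^{b+2}},
\end{equation}
and let $\delta=\rho^k$. For a power $\pi\le\rho^b$ of $1/2$, define
\[
\theta=(\pi/8)^{b+2}\rho^{\,b-2k},\qquad w=\lceil1/(\eta\theta)\rceil .
\]
From $w\le2/(\eta\theta)$ and \eqref{eq:rho} we get
\begin{equation}\label{eq:w}
1/\pi\le w\le\pi^{-(b+3)} .
\end{equation}

\paragraph{Networks.} A \emph{network} is a graph with terminals $\sigma,\tau$, in which every edge is \emph{free} or \emph{protected}. Only free edges may be deleted. A protected edge carries a probability $p_e\le1/2$ that is a power of $1/2$. In \emph{strong} percolation, free edges are always open and protected edges are open with probability $p_e$. In \emph{weak} percolation, the probabilities are $1/2$ and $p_e/4$. A network is
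\begin{itemize}
\item \emph{$A$-separable} if, after some at most $A$ free edges are deleted, the terminals are connected with probability at most $\delta$ in strong percolation;
\item \emph{$A$-robust} if, after any fewer than $A$ free edges are deleted, the terminals are connected with probability at least $1/2$ in weak percolation.
\end{itemize}

\paragraph{The frame.} A \emph{lane} has the vertices $\sigma,\tau$ and, for each vertex $v$ of $D$, the vertices $v_0,\dots,v_b$ and $v'_1,\dots,v'_b$. For all $v$ and $1\le j\le b$, it has
\begin{itemize}
\item a \emph{slot} $v_{j-1}v'_j$;
\item a protected edge $u'_jv_j$ of probability $\pi$, for every arc $u\to v$ of $D$;
\item a protected \emph{skip} edge $v_{j-1}v_j$ of probability $\pi\rho$;
\item protected edges $\sigma v_0$ and $v_b\tau$ of probability $\pi$.
\end{itemize}
We call these protected edges \emph{links}. The \emph{frame} consists of $w$ lanes that share only $\sigma$ and $\tau$. For a network $\cN$, the network $\mathcal F_\pi[\cN]$ is obtained by replacing every slot by its own copy of $\cN$, with the terminals of the copy at the ends of the slot.

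A \emph{cell} is a slot together with its two ends, or a single vertex that lies in no slot. The cells partition the vertices of the frame, and each cell meets at most $Z$ links of any one lane. A $\sigma$--$\tau$ path of the frame stays in one lane and is determined by its sequence of links. So each lane has at most $Z^h$ such paths with $h$ links.

Give $\sigma$ height $-1$, give $v_j$ and $v'_{j+1}$ height $j$, and give $\tau$ height $b+1$. Slots preserve the height and links change it by one. A $\sigma$--$\tau$ path is \emph{forward} if it climbs along all of its links. A forward path has $b+2$ links, and every other $\sigma$--$\tau$ path has at least $b+4$. A forward path with $\kappa$ slots has $b-\kappa$ skip edges, and the vertices of $D$ that index its slots form a directed walk in $D$.

\begin{lemma}\label{lem:union}
Let the links be open independently with their stated probabilities. For each $\sigma$--$\tau$ path $P$ of the frame, let $\mathcal E_P$ be an event independent of the links. Suppose that $\Pr[\mathcal E_P]\le\rho^{\kappa-k+1}$ for every forward path $P$ with $\kappa\ge k$ slots. Then, with probability at least $1-\delta$, there is no $P$ such that $\mathcal E_P$ holds and all links of $P$ are open.
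\end{lemma}

\begin{proof}
We use a union bound. A forward path with $\kappa$ slots contributes at most
\[
\pi^{b+2}\rho^{b-\kappa}\min\{1,\rho^{\kappa-k+1}\}\le\pi^{b+2}\rho^{b-k+1}.
\]
Since $2Z^2\pi\le1$ and $\pi\le\rho^b$, the other paths of one lane together contribute at most
\[
\sum_{h\ge b+4}(Z\pi)^h\le2(Z\pi)^{b+4}\le(Z\pi)^{b+2}\rho^{b-k+1}.
\]
By $w\le 2/(\eta\theta)$ and \eqref{eq:rho}, the total is at most
\[
2w(Z\pi)^{b+2}\rho^{b-k+1}\le\frac4\eta(8Z)^{b+2}\rho^{k+1}\le\rho^k=\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:yes}
If $D$ is a \textsc{Yes} instance and $\cN$ is $A$-separable, then $\mathcal F_\pi[\cN]$ is $(wbaN\cdot A)$-separable.
\end{lemma}

\begin{proof}
Let $S$ be a set of at most $aN$ vertices of $D$ that meets every walk on $k$ vertices. Delete a separating set from the copy of $\cN$ in each of the $wb|S|$ slots indexed by $S$. Let $\mathcal E_P$ be the event that the copy in every slot of $P$ connects its terminals. A forward path with $\kappa$ slots uses at least $\lfloor\kappa/k\rfloor$ slots indexed by $S$, so
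\[
\Pr[\mathcal E_P]\le\delta^{\lfloor\kappa/k\rfloor}\le\rho^{\kappa-k+1}.
\]
Now apply Lemma~\ref{lem:union}.
\end{proof}

\begin{lemma}\label{lem:no}
If $D$ is a \textsc{No} instance and $\cN$ is $A$-robust, then $\mathcal F_\pi[\cN]$ is $(g\cdot wbaN\cdot A)$-robust.
\end{lemma}

\begin{proof}
Delete fewer than $g\cdot wbaN\cdot A=(1-\eta)w(ba'-2k)N\cdot A$ free edges. Call a slot \emph{broken} if its copy of $\cN$ loses at least $A$ edges. At least $\eta w$ lanes have at most $(ba'-2k)N$ broken slots. We claim that each such lane has a forward path with at least $2k$ slots, none of them broken.

Let $S_j$ be the set of vertices $v$ for which the slot $v_{j-1}v'_j$ is broken. Let $\varphi_j(v)$ be the largest number of slots on a path from $\sigma$ to $v_j$ that climbs along all its links and avoids broken slots. Then $\varphi_0=0$, and the skip edges give $\varphi_j(v)\ge\varphi_{j-1}(v)$.

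Take a maximal family of vertex-disjoint directed cycles in $D-S_j$, and let $W_j$ be the set of vertices that it covers. The set $W_j\cup S_j$ meets every cycle of $D$, so $|W_j|\ge a'N-|S_j|$. If $u\in W_j$ has successor $u^+$ on its cycle, then $\varphi_j(u^+)\ge\varphi_{j-1}(u)+1$. The map $u\mapsto u^+$ permutes $W_j$, and therefore
\[
\sum_v\varphi_j(v)\ge\sum_v\varphi_{j-1}(v)+a'N-|S_j| .
\]
Summing over $j$ gives $\sum_v\varphi_b(v)\ge2kN$, which proves the claim.

In weak percolation, the path from the claim connects $\sigma$ to $\tau$ with probability at least $(\pi/4)^{b+2}\rho^{b-2k}2^{-b}\ge\theta$. The lanes are independent, so all of these paths fail with probability at most $(1-\theta)^{\eta w}\le\exp(-1)<1/2$.
\end{proof}

\subsection{The Hard Instances}\label{sec:inst}

Let $\cN_0$ be a single free edge, which is both $1$-separable and $1$-robust. Given $\pi_1,\dots,\pi_\ell$, with corresponding numbers of lanes $w_1,\dots,w_\ell$, put
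\[
\cN_i=\mathcal F_{\pi_i}[\cN_{i-1}],\qquad A_\ell=\prod_{i=1}^\ell(w_ibaN).
\]
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, $\cN_\ell$ is $A_\ell$-separable in the \textsc{Yes} case and $g^\ell A_\ell$-robust in the \textsc{No} case.

For an integer $r\ge1$, we build an instance of \mie{} as follows.
\begin{enumerate}
\item Join $r$ copies of $\cN_\ell$ in series, and call the two outer terminals $s$ and $t$.
\item Let $Y$ be the least power of $2$ with $Y\ge2g^\ell A_\ell$. Replace each protected edge $e$ by a \emph{bundle} of $Y$ internally disjoint paths, each with $\log_2(Y/p_e)$ edges. Let $n_0$ be the resulting number of vertices.
\item Attach $n_1=\delta^{-r}n_0$ leaves to $t$.
\item Give every edge cost $1$ and probability $1/2$, and set $B=rA_\ell$.
\end{enumerate}

\begin{lemma}\label{lem:gap}
In the \textsc{Yes} case, $OPT\le2n_0$. In the \textsc{No} case, every $F$ with $|F|<(g^\ell/r)B$ has $f(F)\ge(2\delta)^{-r}n_0/4$.
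\end{lemma}

\begin{proof}
Each path of the bundle for $e$ is open with probability $p_e/Y$, so the bundle connects its ends with probability at most $p_e$. In the \textsc{Yes} case we separate each of the $r$ copies. Then $t$ is infected with probability at most $\delta^r$, and $OPT\le n_0+\delta^rn_1=2n_0$.

In the \textsc{No} case we have $|F|<g^\ell A_\ell\le Y/2$. Every bundle keeps at least $Y/2$ whole paths, so it connects its ends with probability at least $1-\exp(-p_e/2)\ge p_e/4$. By robustness, $t$ is infected with probability at least $2^{-r}$. Since $Y\le n_0\le n_1$, at least $n_1/2$ leaves remain attached to $t$. Hence $f(F)\ge2^{-r-2}n_1$.
\end{proof}

Given $F$, we can estimate $f(F)$ within a factor $1.1$ by sampling. So Lemma~\ref{lem:gap} shows that a polynomial-time $(\alpha,\beta)$-approximation with
\begin{equation}\label{eq:decide}
\alpha<g^\ell/r\qquad\text{and}\qquad\beta\le(2\delta)^{-r}/32
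\end{equation}
decides $\textsc{Gap}(k,a,a')$ in randomized time $\poly(n)$. We may assume that $N$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Use Theorem~\ref{thm:base}(i), and take $\pi_i=\rho^b$ for all $i$. Then $w_i$ and $1/\delta$ are polynomial in $N$, and $n_0\le rN^{C_0\ell}$ for a constant $C_0$. Let $r=C_1\ell$, where $C_1=\lceil2C_0/\epsilon\rceil$.

We have $N^{C_1\ell}\le\delta^{-r}\le n\le2n_0\delta^{-r}$, so $n=N^{\Theta(\ell)}$. For large $N$ we also have $64\cdot2^rn_0\le N^{\epsilon C_1\ell}\le n^\epsilon$. Therefore
\[
\frac{(2\delta)^{-r}}{32}\ge\frac{n}{64\cdot2^rn_0}\ge n^{1-\epsilon}.
\]
So \eqref{eq:decide} holds for $\beta=n^{1-\epsilon}$ and every $\alpha<g^\ell/(C_1\ell)$. It remains to choose $\ell$.

For (a), let $\ell$ be a large constant. For (b), let $\ell=\lceil(\log N)^{2/\epsilon}\rceil$. Then $n$ is quasi-polynomial in $N$, and $(\log n)^{1-\epsilon}=o(\ell)$. For (c), reduce from a 3SAT formula on $\nu$ variables, so that $N\le\poly(\nu)$, and let $\ell=\lceil\sqrt\nu\rceil$. Then $n=2^{O(\sqrt\nu\log\nu)}$ and $\log N=O(\log\log n)$, so $\ell=\Omega(\log n/\log\log n)$.
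\end{proof}

\section{Counting Paths in the Hard Instances}\label{sec:count}

We now use Theorem~\ref{thm:base}(ii) and take $r=1$. Each level multiplies the gap by $k/16$. We show that it multiplies the logarithm of the number of paths, or their length, by only $O(k)$.

In $\cN_i$, a cell is a copy of $\cN_{i-1}$ or a single vertex. A path that uses $h$ links of the outermost frame splits into those links and $h+1$ \emph{pieces}, each of which is a path inside one cell. There are at most $Z$ choices for the next link, except at $\sigma$ and $\tau$, where there are at most $w_iZ$. Each terminal is visited at most once. Hence
\begin{equation}\label{eq:seq}
\text{the paths that start in a given cell have at most } w_i^2Z^h\text{ different sequences of $h$ links.}
\end{equation}

\begin{lemma}\label{lem:annealed}
Let $\pi_1=\rho^b$ and $\pi_{i+1}=\pi_i^{3b+11}$. Then the instance satisfies $\Gamma\le n^7$ and $\log n=O((3b+11)^\ell\log N)$.
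\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the expected number of open paths in $\cN_i$ under strong percolation, counting both orientations. We show by induction that $2Z\pi_i\Gamma_{i-1}\le1$. This holds for $i=1$, because $\Gamma_0=4$.

The probability that a path is open is the product of the probabilities for its links and its pieces. The frame has at most $(b+1)Zw_i$ cells. So \eqref{eq:seq} and the induction hypothesis give
\[
\Gamma_i\le(b+1)Zw_i^3\,\Gamma_{i-1}\sum_{h\ge0}(Z\pi_i\Gamma_{i-1})^h\le\frac{(b+1)w_i^3}{\pi_i}.
\]
By \eqref{eq:w}, this is at most $(b+1)\pi_i^{-(3b+10)}$. Thus $2Z\pi_{i+1}\Gamma_i\le2Z(b+1)\pi_i\le1$, which completes the induction. Since $1/\pi_\ell\le w_\ell\le n$, we also get $\Gamma_\ell\le(b+1)n^4$.

In the final instance, at most $n^2$ paths avoid the vertices of $\cN_\ell$. Every other path consists of a middle part that follows a path of $\cN_\ell$, and two possibly empty tails. Each tail ends inside a bundle or at a leaf, and there are at most $2n$ choices for it. The expected number of open paths in the bundle for $e$ is $p_e$. Hence $\Gamma\le4n^2\Gamma_\ell+n^2\le n^7$.

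Finally, $\log n=O(\sum_i\log(w_iN))$, and $\log w_i=O((3b+11)^i\log N)$ by \eqref{eq:w}.
\end{proof}

\begin{lemma}\label{lem:quenched}
Let $\pi_i=\pi=\rho^b$ for all $i$. Then $\log n=O(\ell\log N)$, and $q_\lambda(\emptyset)\le n^{-2}$ for some explicit $\lambda=O((4b+14)^\ell\log^2n)$.
\end{lemma}

\begin{proof}
The bound on $n$ holds because $w$ and $1/\delta$ are polynomial in $N$. Let $X_i$ be the largest number of edges on an open path of $\cN_i$ that starts at a terminal, under strong percolation. Put $R=1/(6Z\pi)\ge\pi^{-1/2}$ and $\mu_i=(4b+14)^{-i}$. We show by induction that $\E\exp(\mu_iX_i)\le R$. This is clear for $X_0=1$.

Consider a path of $\cN_i$ that starts at a terminal and has $h$ links. It enters at most $h$ copies of $\cN_{i-1}$, and each piece inside a copy starts at a terminal of that copy. A piece that has an edge and is not the last piece uses both terminals of its copy. So no copy contains two pieces with edges. The length of the path is thus at most $h$ plus the sum of the values of $X_{i-1}$ over the distinct copies that it enters.

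These values are independent of each other and of the links. Summing over link sequences, and using \eqref{eq:seq} and \eqref{eq:w},
\[
\E\exp(\mu_{i-1}X_i)\le2w^2\sum_{h\ge0}\big(Z\pi\exp(\mu_{i-1})R\big)^h\le4w^2\le\pi^{-(2b+7)}\le R^{4b+14}.
\]
Jensen's inequality now gives $\E\exp(\mu_iX_i)\le R$.

Since $R\le n$, Markov's inequality shows that $X_\ell\le3(4b+14)^\ell\log n$ except with probability $n^{-2}$. Percolation on the final instance is dominated by strong percolation once each bundle is viewed as an edge. Each bundle path has $O(\log n)$ edges, and a path from $s$ has at most one tail. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Recall that $b=4k$ and $g=k/16$. Choose $k$ so large that $g\ge(16k+14)^{1-\epsilon/4}$, and put $L=(16k+14)^\ell$. Choose the least $\ell$ with $L\ge(\log N)^{(8+4C)/\epsilon}$. Then $g^\ell\ge L^{1-\epsilon/4}$, $\ell=O(\log\log N)$, and $L$ is polylogarithmic in $N$.

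In both lemmas above, $n$ is quasi-polynomial in $N$. Hence $(\log n)^C\le N/64\le(2\delta)^{-1}/32$, and we only need to check the first condition in \eqref{eq:decide}.

For (a), use Lemma~\ref{lem:annealed}. Here $\log n=O(L\log N)=O(L^{1+\epsilon/4})$, so
\[
(\log n)^{1-\epsilon}=O(L^{1-3\epsilon/4})=o(g^\ell).
\]
For (b), use Lemma~\ref{lem:quenched}. Here $\log n=O(\log^2N)$ and $\lambda=O(L\log^4N)$, so
\[
\lambda^{1-\epsilon}(\log n)^C=O\big(L^{1-\epsilon}(\log N)^{4+2C}\big)=O(L^{1-\epsilon/2})=o(g^\ell).\qedhere
\]
\end{proof}

\section{An Integrality Gap for the SAA Approach}\label{sec:lp}

The sample-average-approximation (SAA) linear program of \cite{BDSTV} is built from independent samples $G_1,\dots,G_M$ of $G(\vec p)$. It minimizes $\frac1M\sum_{j,v}(1-y_{vj})$ over $x_e,y_{vj}\in[0,1]$, subject to $\sum_ec_ex_e\le B$ and to $x(P)\ge y_{vj}$ for every $s$--$v$ path $P$ in $G_j$.

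\begin{theorem}\label{thm:lp}
There is a constant $c>0$ and there are arbitrarily large instances, with unit costs and $p=1/2$, on which the following holds for every $M$. If $\mathrm{LP}$ denotes the expected optimum of this program, then every $F$ with $|F|\le n^cB$ has $f(F)\ge n^c\cdot\mathrm{LP}$.
\end{theorem}

\begin{proof}
Let $D$ be one vertex with a loop, which is a \textsc{No} instance with $a'=1$. Take $k=8$, $a=1/8$, $b=32$, $\eta=1/2$, $\pi_i=\rho^b$ and $r=\ell$. Then $g=2$, $A_\ell=(4w)^\ell$ and $n=2^{O(\ell)}$. By Lemma~\ref{lem:gap}, every $F$ with $|F|<(2^\ell/\ell)B$ has $f(F)\ge2^\ell\cdot2n_0$. It remains to show that $\mathrm{LP}\le2n_0$.

Call a copy of $\cN_i$ \emph{short} if, in strong percolation, it has an open $\sigma$--$\tau$ path with fewer than $k^i$ free edges. We claim that this has probability at most $\delta$. The network $\cN_0$ is never short. For $i\ge1$, such a path crosses at most $k-1$ slots whose copies are not short. Let $\mathcal E_P$ be the event that at most $k-1$ slots of $P$ are not short. By induction, a forward path with $\kappa\ge k$ slots has
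\[
\Pr[\mathcal E_P]\le2^b\delta^{\kappa-k+1}\le\rho^{\kappa-k+1}.
\]
Lemma~\ref{lem:union} proves the claim.

Now set $x_e=k^{-\ell}$ on the $r(32w)^\ell$ free edges, and $x_e=0$ elsewhere. This costs exactly $B$. An open $s$--$t$ path with $x(P)<1$ forces all $r$ copies of $\cN_\ell$ to be short, which has probability at most $\delta^r$. In every sample with no such path, we can set $y_{vj}=1$ for all leaves $v$. Hence $\mathrm{LP}\le n_0+\delta^rn_1=2n_0$.
\end{proof}

\section{Conclusions and Future Work}

A logarithmic budget violation suffices for \mie{} whenever an affordable intervention leaves polynomially many transmission paths. Under standard assumptions it does not suffice in general, and our dependence on the parameter $\lambda$ has the optimal exponent.

We have not determined the best guarantee in terms of $n$ alone. The smallest $\alpha$ that admits an $(\alpha,\alpha)$-approximation is at most $O(\sqrt n)$, and under the assumption of Theorem~\ref{thm:hard}(c) it is at least $n^{\Omega(1/\log\log n)}$. If the number of infections must be within a constant factor of optimal, we know no budget factor $n^{1-\Omega(1)}$ for all graphs. Our algorithm never uses the independence of transmissions along different edges, and exploiting it is a natural way to approach this question.

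\appendix

\section{The \minode{} Problem}\label{sec:node}

\paragraph{The algorithm.} Index $x$ and $d^t$ by $V\setminus\{s\}$, and identify a path from $s$ with its set of vertices other than $s$. Replace $m$ by $n$ in the definition of $T$. A path is now critical if $x^t(P)>\epsilon$ and no vertex of $P$, except possibly the last one, lies in $F^*$. The proofs in Section~\ref{sec:alg} apply with ``vertex'' in place of ``edge''. So Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for \minode{}, even with arbitrary vertex costs.

\paragraph{The lower bound.} Take the series network from the proof of Theorem~\ref{thm:hard}, and change Steps 2 and 3 of Section~\ref{sec:inst} as follows.
\begin{itemize}
\item Replace each vertex $z$ by a clique $K_z$ on $Y$ vertices.
\item Replace each free edge $zz'$ by a vertex adjacent to all of $K_z\cup K_{z'}$.
\item For each protected edge $zz'$, let the $i$-th path of its bundle join the $i$-th vertices of $K_z$ and $K_{z'}$.
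\item Add a new source adjacent to all of $K_s$, and let $n_0$ be the number of vertices so far. Add $n_1=\delta^{-r}n_0$ further vertices, each adjacent to all of $K_t$.
\end{itemize}
In the \textsc{Yes} case, delete the vertices that represent the separating free edges. Contracting the cliques shows that $K_t$ is reached with probability at most $\delta^r$, so $OPT\le2n_0$.

In the \textsc{No} case, fewer than $g^\ell A_\ell\le Y/2$ vertices are deleted. Each clique keeps at least $Y/2$ vertices, and each bundle keeps at least $Y/2$ paths together with their ends. Consider the event that every remaining clique is connected by open edges, and that every surviving vertex that was joined to a whole clique has an open edge into that clique. This event is independent of the bundles. It fails with probability at most $\poly(n)\,2^{-\Omega(Y)}\le1/2$, because $Y\ge N^\ell$ and $n=N^{O(\ell)}$.

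Given this event, robustness shows that $K_t$ is reached with probability at least $2^{-r}$. All surviving vertices among the last $n_1$ are then infected, so $f(F)\ge2^{-r-2}n_1$. Thus Lemma~\ref{lem:gap} holds again, and Theorem~\ref{thm:hard} follows for \minode{} with unit costs and $p=1/2$.

\section{Auxiliary Lemmas}

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be a sum of independent random variables in $[0,1]$, with mean $\mu$. Then $\Pr[|X-\mu|>\epsilon\mu]\le2\exp(-\epsilon^2\mu/3)$ for $0<\epsilon\le1$, and $\Pr[X\ge R]\le2^{-R}$ for $R\ge6\mu$.
\end{lemma}

\begin{lemma}[\cite{Zink}]\label{lem:ogd}
Let $\cX$ be closed and convex, and let $x^{t+1}$ be the projection of $x^t+\xi d^t$ onto $\cX$, where the vectors $d^t$ are arbitrary. Then every $x^*\in\cX$ satisfies
\[
\sum_{t=1}^T\langle d^t,x^*-x^t\rangle\le\frac{\|x^*-x^1\|^2}{2\xi}+\frac\xi2\sum_{t=1}^T\|d^t\|^2 .
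\]
\end{lemma}

\begin{proof}
Projection onto $\cX$ does not increase the distance to $x^*$, so
\[
\|x^*-x^{t+1}\|^2\le\|x^*-x^t\|^2-2\xi\langle d^t,x^*-x^t\rangle+\xi^2\|d^t\|^2 .
\]
Sum over $t$.
\end{proof}

\end{document}
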